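\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1,\, #2 \rangle}

\title{A Short Proof of the Second-Order Matrix Khintchine Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60B20. Secondary: 60E15, 60H07.}
\keywords{Matrix alignment, moment inequality, random matrix.}

\begin{document}

\begin{abstract}
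Tropp established two refinements of the matrix Khintchine inequality that involve
a matrix alignment parameter. One is valid for every matrix Gaussian series, but its
leading term grows with the order of the moment. The other has a sharp leading term,
but it assumes strong isotropy. This paper obtains both from a single inequality,
which follows from the Gaussian divergence isometry, the Cauchy--Schwarz inequality,
and the Three-Lines Theorem. The argument also removes the growth from the first
result and the isotropy assumption from the second.
\end{abstract}

\maketitle

\section{Motivation}

The matrix Khintchine inequality determines the $2p$th moment of a Gaussian matrix
up to a factor of order $\sqrt{p}$. This factor is needed when the coefficients of the
matrix commute, and it is superfluous for a Wigner matrix. Tropp~\cite{Tro18} found a
statistic, the \emph{matrix alignment parameter}, that separates these two situations,
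and he used it to prove the first general refinement of the Khintchine inequality.

His argument begins with a formula that writes the $2p$th trace moment as a sum of $2p-1$
terms. The terms are compared with one another, the resulting bound is expanded a second time,
and the pieces are estimated separately. A factor $p^{1/4}$ survives this process.
Eliminating it takes a second, longer argument and a symmetry hypothesis.

This paper leaves the sum unexpanded. We bound the trace moment by the
squared length of one vector in a Gaussian $L_2$ space. That squared length is exactly
a variance term plus an alignment term, so the rest of the calculation is brief.

\section{Second-Order Khintchine Inequalities}

This section introduces the model and recalls Tropp's two theorems. We then state the
inequality that delivers both of them, and we compare its proof with earlier work.

\subsection{The Model and Its Parameters}

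Fix Hermitian $d \times d$ matrices $H_1, \dots, H_n$, and let
$\gamma = (\gamma_1, \dots, \gamma_n)$ be a standard normal vector. Throughout the paper,
\[
X := \sum\nolimits_{i=1}^n \gamma_i H_i
\quad\text{and}\quad
V := \E X^2 = \sum\nolimits_{i=1}^n H_i^2 .
\]
We write $\norm{\cdot}_q$ for the Schatten $q$-norm and $\norm{\cdot} = \norm{\cdot}_\infty$
for the spectral norm. For $q \geq 4$, the \emph{standard deviation} and \emph{alignment}
parameters are
\begin{equation} \label{eqn:params}
\sigma_q := \norm{V}_{q/2}^{1/2}
\quad\text{and}\quad
w_q := \max_{Q_1, Q_2, Q_3} \Big\Vert \sum\nolimits_{i,j=1}^n
H_i Q_1 H_j Q_2 H_i Q_3 H_j \Big\Vert_{q/4}^{1/4},
\end{equation}
where the $Q_\ell$ are unitary. Abbreviate $\sigma := \sigma_\infty$ and $w := w_\infty$.
These definitions agree with the ones in~\cite{Tro18}.

\subsection{Tropp's Theorems}

Our main target is the following result~\cite[Thm.~3.5]{Tro18}.

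\begin{theorem}[Second-Order Matrix Khintchine] \label{thm:k2}
For each integer $p \geq 3$,
\[
\big( \E \norm{X}_{2p}^{2p} \big)^{1/(2p)}
\leq 3 \sqrt[4]{2p-5} \cdot \sigma_{2p} + \sqrt{2p-4} \cdot w_{2p}.
\]
In fact, the coefficient $3\sqrt[4]{2p-5}$ can be replaced by $\sqrt{8}$.
\end{theorem}

Call $X$ \emph{strongly isotropic} if $\E X^k$ is a multiple of the identity for every
$k \geq 0$. Tropp's second theorem~\cite[Thm.~3.11]{Tro18} is the next inequality, under the
assumption of strong isotropy. We make no such assumption.

\begin{theorem}[Sharp Leading Term] \label{thm:sharp}
For each integer $p \geq 1$,
\[
\big( \E \norm{X}_{2p}^{2p} \big)^{1/(2p)}
\leq \big[ 2\sigma + 2^{1/4} p^{5/4} \, w \big] \cdot d^{1/(2p)}.
\]
In fact, the coefficient $2^{1/4} p^{5/4}$ can be replaced by $\sqrt{2p}$.
\end{theorem}

\noindent
The last sentence of each theorem is an improvement over~\cite{Tro18}.

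\subsection{One Inequality for Both}

Section~\ref{sec:consequences} derives these two statements from the following bound.

\begin{theorem}[Moment Bound] \label{thm:main}
Let $p \geq 3$ be an integer. Set $c_p := 4$ for odd $p$ and $c_p := 6$ for even $p$. Then
\begin{equation} \label{eqn:main}
\big( \E \tr X^{2p} \big)^{1/p} \leq c_p \, \sigma_{2p}^2 + (2p-2) \, w_{2p}^2 .
\end{equation}
\end{theorem}

\noindent
Section~\ref{sec:proof} contains the proof. The Gaussian orthogonal ensemble (GOE) shows that no
constant smaller than $4$ works for all odd $p$, and a scalar Gaussian shows that the coefficient of
$w_{2p}^2$ must grow linearly. For $d \geq 8$, the choice $p = \lceil \log d \rceil$ in
Theorem~\ref{thm:k2} gives
\[
\E \norm{X} \leq \sqrt{8\mathrm{e}} \cdot \sigma + \sqrt{2 \mathrm{e} \log d} \cdot w .
\]
Thus, the factor $(\log d)^{1/4}$ in~\cite[Cor.~3.6]{Tro18} is unnecessary.

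\subsection{Discussion}

The original proof of Theorem~\ref{thm:k2} relies on a Heinz-type trace inequality
to compare terms, on Lust-Piquard's H\"older inequality for $\sum_i H_i B H_i$, and
on an interpolation theorem in several complex variables. The original proof of
Theorem~\ref{thm:sharp} also requires a Gaussian covariance identity and the solution of
a nonlinear recursion.

Our proof of Theorem~\ref{thm:main} retains just one of these ingredients: Tropp's idea of using complex
interpolation to expose the alignment parameter. We need it only for deterministic
matrices, where it comes down to the convexity of one function. The classical Khintchine
inequality, which we also prove, serves afterward to trade the coefficient $2p-2$ for $2p-4$.

Tropp also gives a two-sided extension of Theorem~\ref{thm:sharp} that involves
the Catalan numbers. For completeness, Section~\ref{sec:catalan} proves this extension.
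The three theorems above do not depend on that section.

\subsection{Related Work}

The classical matrix Khintchine inequality is due to Lust-Piquard~\cite{LP86}, and
Buchholz~\cite{Buc01} found the best constants for even moments.
Van Handel's survey~\cite[Sec.~3.3]{vH17} presents Tropp's second-order argument.

Bandeira, Boedihardjo \& van Handel~\cite{BBvH23} compare $X$ with a free model by
Gaussian interpolation. They obtain
$\E \norm{X} \leq 2\sigma + \mathrm{const} \cdot (\sigma v)^{1/2} (\log d)^{3/4}$
without isotropy, where $v^2$ is the norm of the covariance matrix of the entries of $X$.
They also streamline Tropp's interpolation step by means of a Riesz--Thorin theorem;
see the account in~\cite[Sec.~4]{vH25}. Lemma~\ref{lem:crossing} below is a
version of the same step, and we claim no novelty for it.

The work closest to ours in method is the recent paper of Bandeira, Kunisky, Nizi\'c-Nikolac,
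Pesenti \& Wang~\cite{BKNPW26}. They split $X$ into creation and annihilation operators
and use the commutation relation to prove that
$\E \norm{X} \leq 2 \sigma + 6 \kappa \sqrt{\log d}$,
where $\kappa^2$ is the largest eigenvalue of the block matrix $[H_j H_i]_{i,j}$.
The splitting in Section~\ref{sec:split} is the same one, and its use for
refining the Khintchine inequality should be credited to them.
Their parameter can be much smaller than $w$, as it is for the GOE. However, we do not know a bound for
$\kappa$ in terms of $w$ that would yield Theorem~\ref{thm:k2}, and their inequality
does not involve the Schatten parameters $\sigma_{2p}$ and $w_{2p}$.

The present argument differs in that it bounds no operator norm on Fock space. We apply
the creation operator to the single polynomial $X^{p-1}$, where the error term in the commutation
relation turns out to be a sum of the crossing products from~\eqref{eqn:params}. A product rule
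then shows that this one vector controls the whole moment. We have not
found the resulting inequality~\eqref{eqn:main} in the literature.

\section{Notation \& Background}

The identity matrix is $I$, the normalized trace is $\ntr := d^{-1} \tr$, and
$|A| := (A^* A)^{1/2}$. Sums over $i$ and $j$ run from $1$ to $n$. We write $\partial_i$ for the
derivative with respect to $\gamma_i$, so that
\begin{equation} \label{eqn:power}
\partial_i X^k = \sum\nolimits_{a=0}^{k-1} X^a H_i X^{k-1-a}.
\end{equation}
Gaussian integration by parts states that $\E[\gamma_i f(\gamma)] = \E[\partial_i f(\gamma)]$
for each polynomial $f$.

H\"older's inequality for the trace~\cite[Chap.~IV]{Bha97} reads
$|\tr[AB]| \leq \norm{A}_r \norm{B}_{r'}$ when $1/r + 1/r' = 1$.
Together with Jensen's inequality, it yields
\begin{equation} \label{eqn:holder}
\E \tr\big[ V X^{2p-2} \big] \leq \sigma_{2p}^2 \cdot \big( \E \tr X^{2p} \big)^{1 - 1/p}
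\quad\text{for $p \geq 2$.}
\end{equation}
Last, we need a classical result of Hadamard~\cite[Prop.~9.1.1]{Gar07}.

\begin{fact}[Three Lines] \label{fact:three-lines}
Let $f$ be an entire function that is bounded on the strip $0 \leq \real z \leq 1$.
If $|f| \leq M_0$ on the line $\real z = 0$ and $|f| \leq M_1$ on the line $\real z = 1$,
then $|f(\theta)| \leq M_0^{1-\theta} M_1^{\theta}$ for $0 < \theta < 1$.
\end{fact}

\section{Proof of the Moment Bound} \label{sec:proof}

This section establishes Theorem~\ref{thm:main}. After one deterministic lemma, the argument
has three steps: an isometry, a reduction of the moment to that isometry, and a quadratic inequality.

\subsection{Preliminaries}

Define the \emph{crossing form}
\[
\Lambda(A_1, A_2, A_3, A_4) := \sum\nolimits_{i,j} \tr\big[ H_i A_1 H_j A_2 H_i A_3 H_j A_4 \big].
\]
If we cycle the trace and exchange the names of $i$ and $j$, we see that $\Lambda$ is invariant
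under cyclic shifts of its arguments.

\begin{lemma}[Crossings] \label{lem:crossing}
Let $Y_1, \dots, Y_4$ be Hermitian matrices, and let $a_1, \dots, a_4$ be nonnegative integers
with sum $s \geq 1$. For $1 \leq r \leq \infty$ and $1/r + 1/r' = 1$,
\[
\big| \Lambda( Y_1^{a_1}, \dots, Y_4^{a_4} ) \big|
\leq w_{4r}^4 \cdot \sum\nolimits_{\ell=1}^4 \frac{a_\ell}{s} \, \norm{Y_\ell^s}_{r'} .
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that each $P_\ell := |Y_\ell|$ is invertible. For $x \in \mathbb{R}^4$, set
\[
M(x) := \max_{Q_\ell \text{ unitary}} \big| \Lambda( Q_1 P_1^{x_1}, \dots, Q_4 P_4^{x_4} ) \big| .
\]
Since $Y_\ell^{a_\ell}$ is a unitary matrix times $P_\ell^{a_\ell}$, it suffices to bound $M(a_1, \dots, a_4)$.

The function $M$ is convex. Indeed, fix $x, y \in \mathbb{R}^4$ and unitary matrices $Q_\ell$, and let $f(z)$
be the value of $\Lambda$ at the four matrices $Q_\ell P_\ell^{(1-z) x_\ell + z y_\ell}$.
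Imaginary powers of $P_\ell$ are unitary, so Fact~\ref{fact:three-lines} applies with
$M_0 = M(x)$ and $M_1 = M(y)$. Maximizing over the $Q_\ell$ gives
\[
M\big( (1-\theta) x + \theta y \big) \leq M(x)^{1-\theta} M(y)^{\theta}
\leq (1-\theta) M(x) + \theta M(y).
\]
Hence $M(a_1, \dots, a_4) \leq \sum_\ell (a_\ell / s) \, M(s e_\ell)$, where $e_\ell$ is the $\ell$th
standard basis vector. H\"older's inequality and~\eqref{eqn:params} give
$M(s e_4) \leq w_{4r}^4 \norm{Y_4^s}_{r'}$, and cyclic invariance gives the corresponding bound for the other $\ell$.
\end{proof}

\subsection{Splitting the Random Matrix} \label{sec:split}

Equip the $d \times d$ matrix-valued polynomials in $\gamma$ with the real inner product
\[
\ip{F}{G} := \real \E \tr[ F^* G ]
\quad\text{and the norm}\quad
\norm{F}_{L_2} := \ip{F}{F}^{1/2}.
\]
Integration by parts shows that the adjoint of $\partial_i$ is $\partial_i^* = \gamma_i - \partial_i$,
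and the product rule gives $\partial_i \partial_j^* = \delta_{ij} + \partial_j^* \partial_i$.
Left multiplication by $H_i$ is self-adjoint, and it commutes with these operators.
Introduce the annihilation operator $D$ and its adjoint, the creation operator:
\[
D F := \sum\nolimits_i H_i \, \partial_i F
\quad\text{and}\quad
D^* F = \sum\nolimits_i H_i \, \partial_i^* F .
\]
Then $XF = DF + D^* F$. Moreover, $D D^* = V + \sum_{i,j} H_i H_j \, \partial_j^* \partial_i$, which implies
\begin{equation} \label{eqn:isometry}
\norm{D^* F}_{L_2}^2 = \ip{F}{VF} + \sum\nolimits_{i,j} \ip{\partial_j F}{H_i H_j \, \partial_i F}.
\end{equation}
This is the classical isometry for the Gaussian divergence~\cite[Sec.~1.3]{Nua06}, applied to the field $(H_i F)_i$.

\subsection{Reduction to the Creation Operator}

Fix $p \geq 3$. For the rest of the section,
\[
F := X^{p-1}, \qquad
m := \E \tr X^{2p} = \norm{X^p}_{L_2}^2, \qquad
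t := \sum\nolimits_i \E \tr[ H_i F H_i F ].
\]
The two halves of $X^p = DF + D^* F$ have nearly the same inner product with $X^p$.
Indeed, the product rule gives $D(FX) = (DF) X + \sum_i H_i F H_i$, and so
\[
\ip{X^p}{D^* F} = \ip{D(FX)}{F} = \ip{DF}{X^p} + t .
\]
The two inner products $\ip{X^p}{D^*F}$ and $\ip{DF}{X^p}$ add up to $m$. Therefore,
\[
m = 2 \ip{X^p}{D^* F} - t \leq \tfrac{1}{2} m + 2 \norm{D^* F}_{L_2}^2 - t .
\]
Rearrange, and insert~\eqref{eqn:isometry}:
\begin{equation} \label{eqn:key}
m \leq \big( 4 \ip{F}{VF} - 2t \big) + 4 \sum\nolimits_{i,j} \ip{\partial_j F}{H_i H_j \, \partial_i F}.
\end{equation}

\subsection{Identifying the Two Parameters}

By Cauchy--Schwarz, $|t| \leq \sum_i \norm{H_i F}_{L_2}^2 = \ip{F}{VF}$. When $p$ is odd,
$F$ and $H_i F H_i$ are positive semidefinite, so $t \geq 0$. In either case, \eqref{eqn:holder} yields
\[
4 \ip{F}{VF} - 2t \leq c_p \ip{F}{VF} \leq c_p \, \sigma_{2p}^2 \, m^{1-1/p}.
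\]
In the last term of~\eqref{eqn:key}, expand both derivatives by~\eqref{eqn:power}.
The coefficients appear in the order $H_j, H_i, H_j, H_i$, so every summand is a crossing:
\[
\sum\nolimits_{i,j} \tr\big[ (\partial_j F) H_i H_j (\partial_i F) \big]
= \sum\nolimits_{a,b=0}^{p-2} \Lambda\big( X^a, I, X^b, X^{2p-4-a-b} \big).
\]
Apply Lemma~\ref{lem:crossing} with each $Y_\ell = X$, with $s = 2p-4$, and with $r = p/2$.
Each of the $(p-1)^2$ summands has modulus at most $w_{2p}^4 (\tr X^{2p})^{1-2/p}$. By Jensen's
inequality, the expectation of this bound is at most $w_{2p}^4 \, m^{1-2/p}$.

\subsection{Solving for the Moment}

With these estimates, \eqref{eqn:key} becomes
\[
m \leq c_p \, \sigma_{2p}^2 \, m^{1-1/p} + (2p-2)^2 \, w_{2p}^4 \, m^{1-2/p}.
\]
Thus $u := m^{1/p}$ satisfies $u^2 \leq \alpha u + \beta^2$, where $\alpha := c_p \sigma_{2p}^2$ and
$\beta := (2p-2) w_{2p}^2$. This forces $u \leq \alpha + \beta$, which is Theorem~\ref{thm:main}. \qed

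\section{Recovering Tropp's Theorems} \label{sec:consequences}

Only some arithmetic with the constants remains.

\subsection{Preliminaries}

We recall the classical Khintchine inequality, along with the proof from~\cite[Sec.~7]{Tro18}:
\begin{equation} \label{eqn:khintchine}
\big( \E \tr X^{2p} \big)^{1/p} \leq (2p-1) \, \sigma_{2p}^2
\quad\text{for $p \geq 2$.}
\end{equation}
Integration by parts and~\eqref{eqn:power} give
\begin{equation} \label{eqn:moments}
\E \tr X^{2p} = \sum\nolimits_i \E \tr\big[ H_i \, \partial_i X^{2p-1} \big]
= \sum\nolimits_{a+b=2p-2} \sum\nolimits_i \E \tr\big[ H_i X^a H_i X^b \big].
\end{equation}
In an eigenbasis of $X$, the last trace is $\sum_{k,l} |(H_i)_{kl}|^2 \lambda_l^a \lambda_k^b$,
where the $\lambda_k$ are the eigenvalues.
The weighted arithmetic--geometric mean inequality bounds it by $\tr[H_i^2 X^{2p-2}]$.
There are $2p-1$ pairs $(a,b)$, so~\eqref{eqn:khintchine} follows from~\eqref{eqn:holder}.

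\subsection{Proof of Theorem~\ref{thm:k2}}

We claim that
\[
\big( \E \tr X^{2p} \big)^{1/p} \leq 8 \sigma_{2p}^2 + (2p-4) \, w_{2p}^2 .
\]
If $w_{2p} \leq \sigma_{2p}$, this follows from~\eqref{eqn:main}. Otherwise, it follows
from~\eqref{eqn:khintchine}, because $2p-1 = 3 + (2p-4)$. Take square roots, and note that
$\sqrt{8} < 3 \sqrt[4]{2p-5}$ for $p \geq 3$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

For $p = 1$, we have $\E \ntr X^2 \leq \sigma^2$, which suffices. For $p \geq 2$, let $q$ be the odd
number in $\{p, p+1\}$. Observe that $\sigma_{2q}^2 \leq d^{1/q} \sigma^2$ and $w_{2q}^2 \leq d^{1/q} w^2$.
Jensen's inequality and Theorem~\ref{thm:main} imply that
\[
\big( \E \ntr X^{2p} \big)^{1/p} \leq \big( \E \ntr X^{2q} \big)^{1/q}
\leq 4 \sigma^2 + (2q-2) \, w^2 \leq 4 \sigma^2 + 2p \, w^2 .
\]
Take square roots, and note that $\sqrt{2p} \leq 2^{1/4} p^{5/4}$ for $p \geq 2$. \qed

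\section{Catalan Moments under Strong Isotropy} \label{sec:catalan}

This supplementary section treats the two-sided estimate in~\cite[Thm.~9.1]{Tro18}.
We derive the moment recursion in the same way that Tropp does. The simplification here is to
regard its error as a relative error, which lets one short induction handle both directions.

\begin{proposition}[Catalan Moments] \label{prop:catalan}
Assume that $X$ is strongly isotropic and $\sigma > 0$. For each integer $p \geq 1$,
\[
\Cat_p^{1/(2p)} \, \sigma \, \big[ 1 - (pw/\sigma)^4 \big]_+^{1/(2p)}
\leq \big( \E \ntr X^{2p} \big)^{1/(2p)}
\leq \Cat_p^{1/(2p)} \, \sigma + p^{5/4} \, w ,
\]
where $\Cat_p$ is the $p$th Catalan number and $[x]_+ := \max\{x, 0\}$.
\end{proposition}

\noindent
The original statement has an extra factor $2^{1/4}$ on the last term, and its lower bound
assumes that $p^{7/4} w \leq 0.7 \sigma$.

\subsection{Preliminaries}

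The Catalan numbers satisfy $\Cat_0 = 1$ and $\Cat_{p+1} = \sum_{q=0}^p \Cat_q \Cat_{p-q}$,
as well as $1 \leq \Cat_p \leq 4^p$. We also use a standard identity~\cite[Thm.~2.9.1]{NP12}.

\begin{fact}[Gaussian Covariance] \label{fact:cov}
Let $\gamma'$ be an independent copy of $\gamma$, and set
$\gamma^{\theta} := \theta \gamma + \sqrt{1-\theta^2} \, \gamma'$. For polynomials $f$ and $g$,
\[
\E[ f(\gamma) g(\gamma) ] - \E f(\gamma) \cdot \E g(\gamma)
= \int_0^1 \sum\nolimits_j \E\big[ (\partial_j f)(\gamma) \, (\partial_j g)(\gamma^\theta) \big] \, \mathrm{d}\theta .
\]
\end{fact}

\subsection{The Recursion}

Rescale so that $\sigma = 1$. Isotropy then gives $V = I$. Define
\[
\mu_p := \E \ntr X^{2p}
\quad\text{and}\quad
S_p := \sum\nolimits_{q=0}^p \mu_q \mu_{p-q}.
\]
We have $\mu_0 = \mu_1 = 1$, so Jensen's inequality shows that $\mu_p$ is nondecreasing.
In particular, $S_p \geq 2 \mu_p \geq 2 \mu_{p-1}$ for $p \geq 1$.

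Let $a + b = 2p$ with $p \geq 1$, and write $X_\theta := \sum_i \gamma_i^\theta H_i$, which has the same law as $X$.
Apply Fact~\ref{fact:cov} to the entries of $X^a$ and $X^b$, and use isotropy to evaluate $\E X^a$ and $\E X^b$:
\begin{multline*}
\sum\nolimits_i \E \ntr\big[ H_i X^a H_i X^b \big] - (\E \ntr X^a)(\E \ntr X^b) \\
= \frac{1}{d} \sum_{k=0}^{a-1} \sum_{l=0}^{b-1} \int_0^1
\E \Lambda\big( X^k, X^{a-1-k}, X_\theta^l, X_\theta^{b-1-l} \big) \, \mathrm{d}\theta .
\end{multline*}
By Lemma~\ref{lem:crossing} with $r = \infty$, the right-hand side has modulus at most $ab \, w^4 \mu_{p-1}$.
(For $p = 1$, this follows directly from the definition of $w$.) Sum over $a + b = 2p$ using~\eqref{eqn:moments}.
The odd moments vanish, and $\sum_{a+b=2p} ab = (4p^3 - p)/3 \leq 2p^3$. Therefore,
\begin{equation} \label{eqn:recursion}
| \mu_{p+1} - S_p | \leq 2 p^3 w^4 \mu_{p-1} \leq p^3 w^4 \, S_p .
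\end{equation}

\subsection{The Induction}

We claim that
\begin{equation} \label{eqn:solution}
\Cat_p \, [ 1 - p^4 w^4 ]_+ \leq \mu_p \leq \Cat_p \, ( 1 + p^3 w^4 )^p .
\end{equation}
This is clear for $p = 0, 1$. Suppose that it holds through the index $p \geq 1$.
Since $[1-x]_+ [1-y]_+ \geq [1-x-y]_+$ for $x, y \geq 0$, and $q^4 + (p-q)^4 \leq p^4$, the Catalan recursion gives
\[
\Cat_{p+1} \, [ 1 - p^4 w^4 ]_+ \leq S_p \leq \Cat_{p+1} \, ( 1 + p^3 w^4 )^p .
\]
Now~\eqref{eqn:recursion} and $p^4 + p^3 \leq (p+1)^4$ yield~\eqref{eqn:solution} at the index $p+1$.

The lower bound in Proposition~\ref{prop:catalan} is part of~\eqref{eqn:solution}.
For the upper bound, we may take $p \geq 2$. Put $c := \Cat_p^{1/(2p)} \in [1,2]$ and $y := p^{5/4} w$.
If $y \leq p^{2/3}$, then~\eqref{eqn:solution} gives
\[
\mu_p^{1/(2p)} \leq c \, (1 + y^4/p^2)^{1/2} \leq c + y^4/p^2 \leq c + y .
\]
If $y > p^{2/3}$, then~\eqref{eqn:khintchine} gives
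$\mu_p^{1/(2p)} \leq \sqrt{2p-1} \leq 1 + p^{2/3} \leq c + y$, where the middle inequality holds because
$2p^{2/3} + p^{4/3} \geq 2p$. \qed

\end{document}
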